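\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{emp}[dfn]{Example}
\newenvironment{prf}{\noindent\textit{Proof}\ }{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Cohomologies of Commuting Charges and Long-Range Integrable Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the cohomology that controls integrable deformations of the $gl(N)$ Heisenberg chain and of the XXZ chain with anisotropy $\Delta\ne0,\pm\frac12$. The result shows that the boost and bilocal construction of Bargheer, Beisert and Loebbert, together with a change of $\Delta$ in the XXZ case, gives all perturbative long-range deformations that preserve the symmetry of the chain. This holds to all orders, and only two deformed charges need to be assumed to commute.
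\end{abstract}

\tableofcontents

\section{Introduction}

Perturbative long-range spin chains appeared in the computation of the dilatation operator of planar $\mathcal N=4$ gauge theory \cite{BKS}. The Hamiltonian of such a chain is a power series whose coefficients have finite range, and it commutes order by order with other series of the same kind. These chains include lattice analogs of the $T\bar T$ deformation \cite{PJT}, and their first order terms are the standard examples of weak integrability breaking \cite{SM}. In this paper we classify them for the XXZ and $gl(N)$ chains. One step uses a long exact sequence like the one that Liu and Zhang \cite{LZ} used to compute bihamiltonian cohomologies.

Let us first recall the setting. To each site $j\in\mathbb Z$ we attach the space $V=\C|0\rangle\oplus W$. A site whose state lies in $W$ is said to carry a magnon. A \emph{charge} is the sum $Q=\sum_j\sq_j$ of the translates of a local operator $\sq$, its density, which conserves the number of magnons and annihilates the vacuum. The last condition only fixes an additive constant. We denote by $n_j$ the number of magnons at $j$ and consider two cases.
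\begin{itemize}
\item[(A)] \emph{The XXZ chain.} Here $\dim W=1$, the operator $\sigma^+$ creates a magnon, and
\[h_j=\sigma^+_j\sigma^-_{j+1}+\sigma^+_{j+1}\sigma^-_j+2\Delta\,n_jn_{j+1}-\Delta(n_j+n_{j+1}),\]
with $\Delta\in\C\setminus\{0,\pm\frac12\}$. Every charge is called admissible, and $I=\{1,2,3,\dots\}$.
\item[(B)] \emph{The $gl(N)$ chain.} Here $V=\C^N$ with $N\ge2$, and $h_j=P_{j,j+1}-1$, where $P$ is the transposition. We put $\Delta=1$. A charge is called admissible if it is $SU(N)$-invariant, and $I=\{2,3,\dots\}$.
\end{itemize}
The boost and bilocal operators of charges $Q,Q'$ are
\[B[Q]=\sum_j j\,\sq_j,\qquad [Q|Q']=\sum_{i<j}\sq_i\sq'_j .\]
They act on states with finitely many magnons. Put
\begin{equation}\label{charges}
Q_1=\sum_j n_j,\qquad Q_2=\sum_j h_j,\qquad Q_{r+1}=\Big[Q_r,\sum_j j\,h_j\Big]\quad(r\ge2).
\end{equation}
It is classical that the $Q_r$ are pairwise commuting charges \cite{Tet,SW,GM1}. In particular $Q_3=\sum_j[h_j,h_{j+1}]$.

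A \emph{deformation} is a pair of formal series with admissible coefficients
\[H_r=Q_r+\xi\,Y_{r,1}+\xi^2\,Y_{r,2}+\cdots,\qquad r=2,3,\]
such that $[H_2,H_3]=0$. An \emph{infinitesimal deformation} is a pair of admissible charges $(Y_2,Y_3)$ such that
\begin{equation}\label{cocycle}
[Q_2,Y_3]=[Q_3,Y_2].
\end{equation}

Beisert and Klose \cite{BK} solved the commutativity conditions of the $gl(N)$ chain in the first few orders and conjectured the structure of the general solution. Bargheer, Beisert and Loebbert \cite{BBL1,BBL2} then constructed solutions to all orders from the equation
\begin{equation}\label{flow}
\frac{d}{d\xi}Q_r(\xi)=[Q_r(\xi),\XX(\xi)],\qquad Q_r(0)=Q_r,\quad r\in I,
\end{equation}
\[\XX(\xi)=X(\xi)+\sum_{k\in I}\alpha_k(\xi)B[Q_k(\xi)]+\sum_{k,l\in I,\ k<l}\beta_{kl}(\xi)[Q_k(\xi)|Q_l(\xi)].\]
Here $X(\xi)$ is a series of admissible charges, and the sums are finite at each order in $\xi$. These solutions account for the parameters found in \cite{BK}. The XXZ chain was treated in a similar way by Beisert, Fi\'evet, de Leeuw and Loebbert \cite{BFLL}. The remaining problem is whether the construction is complete. As far as we know, this has only been tested by computations of bounded order and range. We prove the following theorems.

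\begin{thm}\label{thm-1}
In both cases (A) and (B), every infinitesimal deformation has the form
\[Y_r=\Big[Q_r,\ X+\sum_{k\ne2}\alpha_kB[Q_k]+\sum_{k<l}\beta_{kl}[Q_k|Q_l]\Big]+\sum_s\gamma_{rs}Q_s+\delta\,\frac{\p Q_r}{\p\Delta}\]
for $r=2,3$. Here $X$ is an admissible charge, the sums are finite with $k,l,s\in I$, and $\delta=0$ in case (B). The numbers $\alpha_k,\beta_{kl},\gamma_{rs},\delta$ are uniquely determined.
\end{thm}

\begin{thm}\label{thm-2}
In both cases (A) and (B), every deformation has the form
\begin{equation}\label{general}
H_r=\sum_{s\in I}\gamma_{rs}(\xi)\,Q_s(\xi)\big|_{\Delta=\Delta(\xi)},\qquad r=2,3.
\end{equation}
Here $Q_s(\xi)$ solves \eqref{flow} for a suitable $\XX$, the sum is finite at each order, $\gamma_{rs}(0)=\delta_{rs}$, and $\Delta(\xi)\in\Delta+\xi\,\C[[\xi]]$. In case (B) we have $\Delta(\xi)=1$. In particular, $H_2$ and $H_3$ commute with a commuting family that deforms all the $Q_s$, $s\in I$.
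\end{thm}

No bound on the growth of the range of $Y_{r,m}$ with $m$ is assumed. The last assertion is a long-range counterpart of the integrability test of Grabowski and Mathieu \cite{GM2}. Hokkyo \cite{Hok} derived an infinite family of charges from one conserved charge of the Reshetikhin form. In Theorem \ref{thm-2} no special form of $H_3$ is required.

As in \cite{LZ}, the deformation complex consists of densities modulo total derivatives. A long exact sequence relates it to the complex of densities, which is computed from the leading terms of a filtration. For spin chains this disposes of all terms that involve three or more magnons. The remaining terms are fixed by regularity of the two-magnon bound state at momentum $\pi$, the familiar singular solution of the Bethe equations \cite{NW}. Two steps rest on older ideas: Lemma \ref{lem-range} is a maximal support argument of the kind used by Shiraishi \cite{Shi}, and Lemma \ref{lem-three} is an algebraic form of the principle that higher charges force factorized scattering \cite{Kul,Par}.

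Section \ref{sec-2} describes local operators and charges. Section \ref{sec-3} introduces the cohomologies and proves a vanishing theorem. Section \ref{sec-4} completes the computation and proves the two theorems. Section \ref{sec-5} gives examples, and Section \ref{sec-6} lists what remains open.

\section{Local operators and conserved charges}\label{sec-2}

Fix a basis of $W$. A configuration $\bx$ of $n$ magnons consists of sites $x_1<\dots<x_n$, each labeled by a basis vector of $W$. The configurations form a basis of a space $\HH_n$. We denote by $\HH_n^\vee$ the span of the dual vectors.

For configurations $\bx,\by$ we define a local operator $e_{\bx\by}$ as a tensor product over the sites. At a site that occurs in $\bx$ or in $\by$, the factor is the matrix unit taking the state prescribed by $\by$ to the one prescribed by $\bx$. All other factors are the identity. These operators form a basis of the algebra of local operators. The \emph{range} of $e_{\bx\by}$ is the diameter of $\bx\cup\by$. The range of a linear combination is the largest range that occurs in it.

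Let $\A^{\ge n}$ be the span of the $e_{\bx\by}$ with $|\bx|=|\by|\ge n$. Then $\A=\A^{\ge1}$ is the algebra of densities. If $|\bx|=|\by|=n$, then $e_{\bx\by}$ vanishes on $\HH_m$ for $m<n$ and acts on $\HH_n$ as $|\bx\rangle\langle\by|$. Hence
\begin{equation}\label{gr}
\A_n:=\A^{\ge n}/\A^{\ge n+1}\cong\HH_n\otimes\HH_n^\vee .
\end{equation}
For $b\in\A$ let $b_j$ be its translate by $j$ sites, and put $\p b=b_1-b$. The map $\p$ is injective on $\A$ and on $\A_n$.

\begin{dfn}
We put $\F=\A/\p\A$ and denote the projection by $\int$. The image of $\A^{\ge n}$ is denoted by $\F^{\ge n}$, and $\F_n=\F^{\ge n}/\F^{\ge n+1}=\A_n/\p\A_n$.
\end{dfn}

By \eqref{gr}, the map $\int b\mapsto\sum_jb_j$ identifies $\F$ with the Lie algebra of charges acting on $\bigoplus_n\HH_n$. Charges also act on arbitrary wave functions, that is, on functions of the configuration. We will often use the \emph{cluster property}: when the magnons form two groups that are far apart, a charge acts as the sum of its actions on the two groups.

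A charge that commutes with $U(W)$ multiplies the one-magnon wave function $z^x$ by a Laurent polynomial $y(z)$, which we call its \emph{symbol}. The symbol vanishes exactly when the charge lies in $\F^{\ge2}$. Write $\dot y=z\,dy/dz$, and let $q_r$ be the symbol of $Q_r$. On $\HH_1$ the operator $B[Q_k]$ equals $xQ_k$ plus a translation invariant operator, so
\begin{equation}\label{boostsymbol}
[Q_r,B[Q_k]]\ \text{ has the symbol }\ q_k\,\dot q_r .
\end{equation}
Thus $q_1=1$, $q_2=z+z^{-1}-2\Delta$ and $q_{r+1}=q_2\dot q_r$. In particular
\[q_3=z^2-z^{-2}-2\Delta(z-z^{-1}).\]
For $r\ge2$ the extreme terms of $q_r$ are $(r-2)!\,(z^{r-1}+(-1)^rz^{1-r})$. We denote by $\QQ$ the span of $q_1,q_2,\dots$.

Since $[Q_r,Q_k]=0$, there is a unique current $\sj_{rk}\in\A$ with $[Q_r,\sq_k]=\p\,\sj_{rk}$, where $\sq_k$ is a density of $Q_k$. Summation by parts gives the formulas of \cite{BBL2}:
\begin{equation}\label{currents}
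[Q_r,B[Q_k]]=-\int\sj_{rk},\qquad
[Q_r,[Q_k|Q_l]]=\int\big(\sj_{rk}\,\sq_l-\sq_k\,(\sj_{rl})_1\big).
\end{equation}
So these commutators are charges. A change of densities alters the boost and bilocal operators by charges. We choose densities by a fixed linear section $\F\to\A$, which in case (B) takes invariant charges to invariant densities.

\begin{lem}[\cite{BBL2}]\label{lem-flow}
Equation \eqref{flow} has a unique solution. The series $Q_r(\xi)$ commute, and their coefficients are admissible charges. In case (A) the coefficients are polynomial in $\Delta$.
\end{lem}
\begin{prf}
Suppose the $Q_r(\xi)$ are known and commute modulo $\xi^m$. Then $\XX$ is known modulo $\xi^m$. By \eqref{currents} over $\C[\xi]/(\xi^m)$, the right hand side of \eqref{flow} is an admissible charge modulo $\xi^m$. This determines $Q_r(\xi)$ modulo $\xi^{m+1}$. The commutator $C=[Q_r(\xi),Q_s(\xi)]$ satisfies $dC/d\xi\equiv[C,\XX]\equiv0$ modulo $\xi^m$, so it vanishes modulo $\xi^{m+1}$.
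\end{prf}

\section{Commuting charges and their cohomologies}\label{sec-3}

The operators $D_r=[Q_r,\,\cdot\,]$, $r=2,3$, act on $\A$, $\F$, $\A_n$ and $\F_n$. They commute with each other and with $\p$.

\begin{dfn}
For any of these spaces $C$, we denote by $H^p(C)$, $p=0,1,2$, the cohomologies of the complex
\[C\longrightarrow C\oplus C\longrightarrow C,\qquad X\mapsto(D_2X,D_3X),\quad (Y_2,Y_3)\mapsto D_2Y_3-D_3Y_2 .\]
The words cocycle and coboundary refer to the middle term, with $C=\F$ unless stated otherwise.
\end{dfn}

Infinitesimal deformations are the admissible cocycles. The exact sequence $0\to\A_n\xrightarrow{\p}\A_n\to\F_n\to0$ gives, as in \cite{LZ}, a long exact sequence
\begin{equation}\label{les}
\cdots\longrightarrow H^1(\A_n)\longrightarrow H^1(\F_n)\longrightarrow H^2(\A_n)\xrightarrow{\ \p\ }H^2(\A_n)\longrightarrow\cdots.
\end{equation}
The advantage of $\A_n$ is that it is the tensor product \eqref{gr}, on which $D_r$ acts as $Q_r\otimes1-1\otimes Q_r$.

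\begin{thm}\label{thm-van}
We have $H^1(\F_n)=0$ for $n\ge3$.
\end{thm}
\begin{prf}
Grade $\HH_n$ by the width $x_n-x_1$. Let $L$ move the first magnon one step to the left, let $R$ move the last one a step to the right, and let $t$ be the translation. For $n\ge3$ the space $\HH_n$ is a free $\C[t^{\pm1},L,R]$-module. A basis is given by the configurations with $x_1=-1$, $x_2=0$ and $x_n=x_{n-1}+1$. Define $L',R',t'$ on $\HH_n^\vee$ in the same way.

A density supported on $r$ consecutive sites increases the width by at most $r-1$. For $r=2,3$ this maximum is attained only when those sites contain a single magnon, which is the first or the last one. The corresponding coefficients are therefore read off from $q_2$ and $q_3$. Filter $\A_n$ by the sum of the two widths. The leading parts of $D_2$, $D_3$ and $\p$ are then the multiplications by
\[f_2=L+R-L'-R',\qquad f_3=L^2-R^2+L'^2-R'^2,\qquad tt'-1\]
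on a free module over $\C[t^{\pm1},t'^{\pm1},L,R,L',R']$.

Modulo $f_2$ we have $f_3\equiv(L+R)(L-R+L'-R')\ne0$, and $f_2,f_3$ do not involve $t,t'$. So the three elements form a regular sequence. The filtration is exhaustive and bounded below, hence $D_2,D_3,\p$ is a regular sequence on $\A_n$. It follows that $H^1(\A_n)=0$ and that $\p$ is injective on $H^2(\A_n)=\A_n/(D_2\A_n+D_3\A_n)$. Now apply \eqref{les}.
\end{prf}

To sum the primitives over $n$ we need a bound on their range.

\begin{lem}\label{lem-range}
Let $n\ge2$, and let $X\in\F_n$ be nonzero of range $m$. Then $D_2X$ is nonzero of range $m+1$.
\end{lem}
\begin{prf}
List the $2n$ positions in a term $|\bx\rangle\langle\by|$ with multiplicity, and call the difference between the two largest ones its last gap. The operator $D_2$ increases the range only by moving an extreme magnon of $\bx$ or $\by$ one step outwards.

Among the terms of $X$ of range $m$, choose one with the largest last gap $d$. Move a rightmost magnon of it to the right. The resulting term has range $m+1$ and last gap $d+1$. It does not arise from any other term by a move to the right. If it arose by a move to the left, its source would have range $m$ and last gap $d+1$, and $X$ has no such term. Hence it occurs in $D_2X$.
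\end{prf}

\begin{cor}\label{cor-van}
A cocycle with $Y_2,Y_3\in\F^{\ge3}$ is a coboundary.
\end{cor}
\begin{prf}
Let $Y_2$ have range at most $m$, and suppose that $Y_2,Y_3\in\F^{\ge n}$ with $n\ge3$. By Theorem \ref{thm-van} their images in $\F_n$ are $D_2X_n$ and $D_3X_n$ for some $X_n$. By Lemma \ref{lem-range}, $X_n$ has range at most $m-1$. Lift $X_n$ to $\F$ using the $e_{\bx\by}$ and subtract its coboundary. The new cocycle lies in $\F^{\ge n+1}$, and the new $Y_2$ still has range at most $m$.

Once $n>m+1$ we have $Y_2=0$, and so $D_2Y_3=0$. Lemma \ref{lem-range}, applied to the lowest component of $Y_3$, gives $Y_3=0$.
\end{prf}

\section{The first cohomology for the XXZ and $gl(N)$ chains}\label{sec-4}

It remains to control the components of a cocycle with one and two magnons.

\subsection{Some preparations}

Two-magnon wave functions take values in $W\otimes W$. An operator that commutes with $U(W)$ acts separately on two \emph{channels}, corresponding to $S^2W$ and $\bigwedge^2W$. The second one is present only in case (B) with $N\ge3$. In each channel we write
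\[\psi(x_1,x_2)=T^{x_1}\psi(d),\qquad d=x_2-x_1\ge1,\]
and we use the notation
\[\Lambda=\C[T^{\pm1}],\quad \tau=1+T,\quad a=1+T^{-1},\quad T=z_1z_2,\quad s=z_1+z_2 .\]
A charge with symbol $y$ becomes a band matrix over $\Lambda$. In the rows with large $d$ it multiplies $z_2^d$ by $y(z_1)+y(z_2)$. The $U(W)$-invariant elements of $\F_2$ correspond to the \emph{finite} matrices, those with finitely many nonzero entries.

Let $(J_0\psi)(d)=\psi(d+1)+T\psi(d-1)$ with $\psi(0)=0$, and let $\Pi$ be the projection onto $d=1$. Then
\[J:=Q_2+4\Delta=aJ_0+2\kappa\Pi,\]
where $\kappa=\Delta$ in the symmetric channel and $\kappa=0$ in the antisymmetric one.

A tridiagonal matrix over a field with nonzero off-diagonal entries has no finitely supported eigenvector, and it commutes with no nonzero finite matrix. Both facts follow by looking at the last nonzero row, and we use them without comment.

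\begin{lem}\label{lem-rel}
In each channel we have
\begin{equation}\label{rel}
aQ_3=(1-T^{-1})(J^2-2\Delta J)-2a(T-T^{-1}).
\end{equation}
Let $X$ be a finite complex matrix that commutes with $J$ and $Q_3$ at $T=-1$. Then $X\in\C\Pi$ in the symmetric channel, and $X=0$ in the antisymmetric one.
\end{lem}
\begin{prf}
We have $q_3(z_1)+q_3(z_2)=(s^2-2T)(1-T^{-2})-2\Delta s(1-T^{-1})$, and $J$ acts as $as$ for large $d$. So the two sides of \eqref{rel} differ by a finite matrix that commutes with $J$, and this matrix is zero.

Now divide \eqref{rel} by $a$ and set $T=-1$. For $\kappa=\Delta$ we get $J=2\Delta\Pi$ and $Q_3=-4\Delta(1-\Pi)J_0(1-\Pi)$. For $\kappa=0$ we get $Q_3=-4\Delta J_0$. The second assertion follows.
\end{prf}

For a cocycle $(Y_2,Y_3)$, equations \eqref{cocycle} and \eqref{rel} show that the matrix
\begin{equation}\label{Z}
Z=aY_3-(1-T^{-1})(JY_2+Y_2J-2\Delta Y_2)
\end{equation}
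commutes with $J$.

In case (A) the matrix $J$ has the bound state $\phi(d)=z_-^{\,d-1}$ with eigenvalue $E_b$, where
\[z_-=\frac{\tau}{2\Delta},\qquad z_+=\frac{T}{z_-},\qquad E_b=a(z_++z_-)=2\Delta+\frac{\tau^2}{2\Delta T}.\]
We write $\Sigma y=y(z_+)+y(z_-)$. From now on, the words \emph{regular} and \emph{pole} refer to the point $\tau=0$ unless stated otherwise.

The entries of $\phi$ lie in $\Lambda$, and $\phi(1)=1$. A band matrix over $\Lambda$ that commutes with $J$ therefore has $\phi$ as an eigenvector, with an eigenvalue in $\Lambda$. This eigenvalue can be computed at large $d$.

\begin{lem}\label{lem-Q}
In case (A), for a Laurent polynomial $y$ the function $\Sigma y$ is regular if and only if $y\in\QQ$. Every charge that commutes with $Q_2$ is a linear combination of the $Q_s$.
\end{lem}
\begin{prf}
If a charge with symbol $y$ commutes with $Q_2$, its eigenvalue $\Sigma y$ on $\phi$ lies in $\Lambda$. This applies to each $Q_s$. On the other hand $\C[z^{\pm1}]=\QQ\oplus z\C[z]$, and $\Sigma z^m$ has a pole of order $m$ for $m\ge1$. This proves the first assertion.

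It follows that a charge commuting with $Q_2$ differs from a combination of the $Q_s$ by an element of $\F^{\ge2}$. That element vanishes by Lemma \ref{lem-range}.
\end{prf}

\subsection{The one-magnon part}

\begin{lem}\label{lem-one}
In case (A), for every cocycle there are unique numbers $\alpha_k$ $(k\ne2)$, $\gamma_{rs}$ and $\delta$, almost all zero, such that
\[Y_r-\sum_{k\ne2}\alpha_k[Q_r,B[Q_k]]-\sum_s\gamma_{rs}Q_s-\delta\,\frac{\p Q_r}{\p\Delta}\in\F^{\ge2},\qquad r=2,3.\]
\end{lem}
\begin{prf}
Let $y_r$ be the symbol of $Y_r$. The eigenvalue of \eqref{Z} on $\phi$ gives
\begin{equation}\label{onebody}
a\,\Sigma y_3-2(1-T^{-1})(E_b-\Delta)\,\Sigma y_2\in\Lambda .
\end{equation}
The coefficient of $\Sigma y_2$ equals $-4\Delta\neq 0$ at $T=-1$. So if $\Sigma y_3$ is regular, then $\Sigma y_2$ is regular too.

We now find the order of the pole of $\Sigma y_3$ for each cocycle in the statement.
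\begin{itemize}
\item For $\p Q_r/\p\Delta$ we have $y_3=-2(z-z^{-1})$, and the order is $1$.
\item For $B[Q_1]$ we have $y_3=2(z^2+z^{-2})-2\Delta(z+z^{-1})$, and the order is $2$.
\item For $B[Q_k]$ with $k\ge3$, formula \eqref{boostsymbol} gives
\[\Sigma y_3=2q_k(z_+)(z_+-z_-)(1-T^{-1})(E_b-\Delta)+\dot q_3(z_-)\,\Sigma q_k .\]
The first term has a pole of order $k$, and the second has one of order at most $2$. So the order is $k$.
\end{itemize}
Every positive order occurs exactly once. Hence there are unique $\delta$ and $\alpha_k$ that make $\Sigma y_3$ regular. After this subtraction $y_2,y_3\in\QQ$ by Lemma \ref{lem-Q}, which determines the $\gamma_{rs}$.
\end{prf}

\subsection{The two-magnon part}

In this subsection and the next one, $(Y_2,Y_3)$ is an admissible cocycle in $\F^{\ge2}$. We put $\tilde Q_r=Q_r+\e Y_r$ with $\e^2=0$, and $\Lambda'=\Lambda[\tau^{-1}]$.

Fix a channel. Let $p_d(E)\in\Lambda'[E]$ be the solution of $Jp=Ep$ with $p_1=1$. The polynomial $p_d$ has degree $d-1$ and an invertible leading coefficient. Hence the map
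\[X\mapsto\hat X(E,E')=\sum_{d,d'}T^{-d}p_d(E)\,X(d,d')\,p_{d'}(E')\]
is a bijection from the finite matrices over $\Lambda'$ onto $\Lambda'[E,E']$. Since $J$ is symmetric with respect to the weight $T^{-d}$, this map takes $[J,X]$ to $(E-E')\hat X$.

The Bethe wave function with $E=as$ is
\begin{equation}\label{bethe}
\psi(d)=A(z_1,z_2)z_2^d-A(z_2,z_1)z_1^d=\tau(z_2-z_1)\,p_d(as),
\end{equation}
where $A(z_1,z_2)=1+z_1z_2-2\kappa z_1$. Let $\psi'$ be the solution of $(J-as)\psi'=-Y_2\psi$ with $\psi'(1)=0$. Its values lie in $(z_2-z_1)\Lambda'[s]$. Therefore, for large $d$,
\[\psi'(d)=A'(z_1,z_2)z_2^d-A'(z_2,z_1)z_1^d\quad\text{with}\quad A'\in\C[z_1^{\pm1},z_2^{\pm1},\tau^{-1}].\]
We put $\tilde A=A+\e A'$ and $\tilde\psi(z_1,z_2;x_1,x_2)=T^{x_1}(\psi+\e\psi')(d)$.

This is an eigenfunction of $\tilde Q_2$. It is also an eigenfunction of $\tilde Q_3$, with eigenvalue $q_3(z_1)+q_3(z_2)$. Indeed, by \eqref{rel} the error is $\e$ times a finitely supported function, and that function is an eigenvector of $J$.

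\begin{dfn}
The \emph{phase} of the cocycle in the given channel is
\[\theta(z_1,z_2)=\frac{A'(z_1,z_2)}{A(z_1,z_2)}-\frac{A'(z_2,z_1)}{A(z_2,z_1)} .\]
\end{dfn}

The phase is linear in the cocycle. It does not change when a multiple of $\psi$ is added to $\psi'$.

Suppose $Y_r=[Q_r,\XX]$, where $\XX$ is a charge or a bilocal operator. Then we may take $\psi'=-\XX\psi$. For large $d$ a charge multiplies $z_1^{x_1}z_2^{x_2}$ by a function $y(z_1)+y(z_2)$. The operator $[Q_k|Q_l]$ multiplies it by such a function plus $q_k(z_1)q_l(z_2)$. So coboundaries have zero phase, while the cocycle of $[Q_k|Q_l]$, which lies in $\F^{\ge2}$, has the phase
\begin{equation}\label{bilphase}
q_l(z_1)q_k(z_2)-q_k(z_1)q_l(z_2).
\end{equation}

\begin{lem}\label{lem-phase}
We have
\begin{equation}\label{phase}
\theta(z_1,z_2)=\frac{(z_2-z_1)\,\rho(z_1,z_2)}{A(z_1,z_2)A(z_2,z_1)},\qquad \rho=T\tau\,\hat Y_2(as,as).
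\end{equation}
In case (A) we also have
\begin{equation}\label{cong}
Y_2(1,1)\in\tau\Lambda,\qquad Y_2(d,d')\in\tau\Lambda\quad\text{for }d,d'\ge2 .
\end{equation}
In that case $\rho$ is a symmetric Laurent polynomial, and $\rho(z_+,z_-)\in\tau^2\Lambda$.
\end{lem}
\begin{prf}
Multiply the equation for $\psi'$ by $T^{-d}\psi(d)$ and sum over $d\le m$, with $m$ large. The left hand side telescopes to
\[aT^{-m}\big(\psi(m)\psi'(m+1)-\psi'(m)\psi(m+1)\big)=a(z_1-z_2)A(z_1,z_2)A(z_2,z_1)\,\theta .\]
The right hand side is $-\tau^2(z_1-z_2)^2\,\hat Y_2(as,as)$. This gives \eqref{phase}.

The matrix \eqref{Z} is now finite, so it vanishes. In case (A) this implies $\Pi Y_2+Y_2\Pi-Y_2\equiv0$ modulo $\tau$, which is \eqref{cong}. Since $p_1=1$ and $\tau p_d(as)\in\Lambda[s]$ by \eqref{bethe}, it follows that $\rho\in\Lambda[s]$. Finally $p_d(E_b)=(\tau/2\Delta)^{d-1}$, so $\hat Y_2(E_b,E_b)\in\tau\Lambda$.
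\end{prf}

\begin{lem}\label{lem-zero}
In case (A), a cocycle in $\F^{\ge2}$ with zero phase is a coboundary. The same holds in case (B) for an admissible cocycle in $\F^{\ge2}$ that vanishes in the symmetric channel and has zero phase in the antisymmetric one.
\end{lem}
\begin{prf}
By \eqref{phase} we have $\hat Y_2(E,E)=0$. Hence $Y_2=[J,X]$ for a finite matrix $X$ over $\Lambda'$. The finite matrix $Y_3-[Q_3,X]$ commutes with $J$, so $Y_3=[Q_3,X]$.

Suppose $X$ has a pole of order $m\ge1$. Its leading coefficient commutes with $J$ and $Q_3$ at $T=-1$. By Lemma \ref{lem-rel} this is impossible in the antisymmetric channel, and in case (A) the leading coefficient is a multiple of $\Pi$.

In case (A), let $O_m$ be a charge with symbol $z^m$. Write $z_1^m+z_2^m=G_m(s)$, where $G_m\in\Lambda[s]$ is monic of degree $m$. The matrix $O_m-G_m(J/a)$ is finite. It has a pole of order $m$, whose leading coefficient is a nonzero multiple of $\Pi$. Its commutator with $Q_r$ is $[Q_r,O_m]$. So we can lower the order of the pole of $X$ by subtracting a multiple of the coboundary of $O_m$.

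We may therefore assume that $X$ has entries in $\Lambda$, so that it defines an element of $\F_2$. Subtracting the coboundary of a lift of it leaves a cocycle in $\F^{\ge3}$, and Corollary \ref{cor-van} applies.
\end{prf}

\subsection{The three-magnon obstruction}

We now determine which phases can occur. A three-magnon wave function is called \emph{finite} if it is supported on finitely many configurations modulo translation. We will use the following fact over several fields:
\begin{equation}\label{nofinite}
\text{a finite joint eigenfunction of $Q_2$ and the translation is zero.}
\end{equation}
To see this, choose in the support a configuration of maximal width, and among these one with maximal $x_3-x_2$. The eigenvalue equation at $(x_1,x_2,x_3+1)$ then says that the value at $(x_1,x_2,x_3)$ is zero.

Let $K=\C(z_1,z_2,z_3)$, $t=z_1z_2z_3$ and $E_r=\sum_jq_r(z_j)$. The sums below run over the cyclic permutations $(i,j,k)$ of $(1,2,3)$. We regard $\tilde\psi$ as an operator on $W\otimes W$ that is scalar in each channel. It acts on the tensor factors of the two magnons that appear as its arguments.

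\begin{lem}\label{lem-three}
For every $c\in K\otimes W^{\otimes3}$ there is a joint eigenfunction $\tilde\Psi=\Psi+\e\Psi'$ of the translation, $\tilde Q_2$ and $\tilde Q_3$, with eigenvalues $t,E_2,E_3$, such that for some $M$
\begin{align}
\tilde\Psi&=\sum\tilde\psi(z_i,z_j;x_1,x_2)\,z_k^{x_3}\,b_k&&\text{if }x_3-x_2>M,\label{right}\\
\tilde\Psi&=\sum z_k^{x_1}\,\tilde\psi(z_i,z_j;x_2,x_3)\,b'_k&&\text{if }x_2-x_1>M.\label{left}
\end{align}
Here $b_k,b_k'\in K[\e]\otimes W^{\otimes3}$ are constant, and the coefficient of $z_1^{x_1}z_2^{x_2}z_3^{x_3}$ in $\Psi$ is $c$.
\end{lem}
\begin{prf}
The coordinate Bethe ansatz \cite{YY,Sut} gives an eigenfunction $\Psi$ of $Q_2$ which is a combination of the six plane waves $z_{\sigma(1)}^{x_1}z_{\sigma(2)}^{x_2}z_{\sigma(3)}^{x_3}$. It has the prescribed coefficient $c$, and it has the forms \eqref{right}, \eqref{left} with $\e=0$. By the cluster property $(Q_3-E_3)\Psi$ is finite, so it vanishes by \eqref{nofinite}.

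Next we solve
\begin{equation}\label{first}
(Q_r-E_r)\Psi'=-Y_r\Psi,\qquad r=2,3 .
\end{equation}
By \eqref{cocycle}, the right hand sides form a cocycle in the Koszul complex of $Q_2-E_2,\,Q_3-E_3$ on the wave functions with translation eigenvalue $t$. This complex is dual to the Koszul complex on $\HH_3^\vee\otimes_{\C[t^{\pm1}]}K$.

If $E_2,E_3$ are indeterminates, then $Q_2-E_2,\,Q_3-E_3$ is a regular sequence on $\HH_3^\vee[E_2,E_3]$. The elements $t,E_2,E_3\in K$ are algebraically independent, because $1,\dot q_2,\dot q_3$ are linearly independent. So $K$ is flat over $\C[t^{\pm1},E_2,E_3]$, and both complexes are exact in the middle. Hence $\Psi'$ exists.

It remains to prove \eqref{right}; the proof of \eqref{left} is the same. Choose $b_k$ so that \eqref{right} holds modulo $\e$, and let $\e\Xi$ be the difference of its two sides. For large $x_3-x_2$ both sides satisfy the eigenvalue equations, so $\Xi$ satisfies the undeformed ones there.

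Let $w$ denote the shift of $x_3$ and put $E=E_2+6\Delta$. By the cluster property, the operators $T$, $J$, $Q_3$ of the first two magnons act on $\Xi$ as
\[t/w,\qquad E-w-w^{-1},\qquad E_3-q_3(w).\]
Substituting these into \eqref{rel} gives $p(w)\Xi=0$ for large $x_3-x_2$, where $p$ is the left hand side minus the right hand side. The terms with $w^3$ and $w^{-2}$ in $p$ cancel. The coefficient of $w^2$ is $-2t^{-1}(t+t^{-1}+E-2\Delta)\ne0$, and $p(z_k)=0$ for $k=1,2,3$. So $p$ is a nonzero multiple of $w^{-1}\prod_k(w-z_k)$.

Therefore $\Xi=\sum\chi_k(x_1,x_2)z_k^{x_3}$ for large $x_3-x_2$. The eigenvalue equations show that $\chi_k$ is a two-magnon Bethe function with momenta $z_i,z_j$. So $\e\Xi$ can be absorbed in the $b_k$.
\end{prf}

\begin{lem}\label{lem-reg}
In case (A), the element $\theta(z_+,w)+\theta(z_-,w)$ of $\C(w)(\tau)$ is regular at $\tau=0$.
\end{lem}
\begin{prf}
\emph{Step 1: passing to the bound state.}
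Compare \eqref{right} and \eqref{left} where both gaps are large. After multiplying $\tilde\Psi$ by a unit of $K[\e]$, we obtain
\[b_k=\tilde A(z_i,z_k)\tilde A(z_j,z_k),\qquad b'_k=\tilde A(z_k,z_i)\tilde A(z_k,z_j).\]
Then $\Psi$ is a Laurent polynomial in $z_1,z_2,z_3$. Outside finitely many configurations modulo translation, the only possible denominators of $\Psi'$ are powers of the $1+z_iz_j$. If $\Psi'$ had a pole along the divisor $A(z_2,z_1)=0$, then by \eqref{first} its leading coefficient would contradict \eqref{nofinite}. So we may substitute
\[z_1=\tilde z_+,\quad z_2=\tilde z_-,\quad z_3=w,\qquad \tilde z_\pm=z_\pm(1\pm\e\mu),\quad \mu=-A'(z_-,z_+)/\tau .\]
With this choice $\tilde z_+\tilde z_-=T$ and $\tilde A(\tilde z_-,\tilde z_+)=0$.

\emph{Step 2: the deformed bound state is regular.}
Let $\tilde\phi=\phi+\e\phi'$ be the multiple of $\tilde\psi(\tilde z_+,\tilde z_-)$ with $\tilde\phi(1)=1$. It satisfies
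\[(J-E_b)\phi'-E'\phi=-Y_2\phi,\qquad E'=a(z_+-z_-)\mu .\]
For large $d$ it is proportional to $\tilde z_-^{\,d}$, so the poles of the $\phi'(d)$ have bounded order. Suppose that $(\phi',E')$ has a pole. Its leading coefficient $(\chi,e)$ satisfies $2\Delta(\Pi-1)\chi=e\,\delta_{d,1}$ and $\chi(1)=0$, so it vanishes, which is absurd. Thus $\phi'$ and $E'$ are regular. Since $a(z_+-z_-)$ equals $2\Delta$ at $\tau=0$, the function $\mu$ is regular too.

\emph{Step 3: the asymptotic form.}
Write $d_1=x_2-x_1$, $d_2=x_3-x_2$ and $\tilde\phi(x_1,x_2)=T^{x_1}\tilde\phi(d_1)$. After the substitution, the term $k=1$ of \eqref{right} and the term $k=2$ of \eqref{left} vanish.

Recall that $z_\pm$ has order $\mp1$ in $\tau$. The term $k=2$ of \eqref{right} is a multiple of $\tilde\psi(w,\tilde z_+;x_1,x_2)\tilde z_-^{\,x_3}$, so its order is at least $d_2-C$, where $C$ does not depend on the configuration. Similarly the term $k=1$ of \eqref{left} has order at least $d_1-C$. After rescaling $\tilde\Psi$ once more and enlarging $C$, we get
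\begin{align*}
\tilde\Psi&=\tilde\phi(x_1,x_2)\,w^{x_3}+O(\tau^{d_2-C})&&\text{if }d_2>M,\\
\tilde\Psi&=\tilde S\,w^{x_1}\tilde\phi(x_2,x_3)+O(\tau^{d_1-C})&&\text{if }d_1>M,
\end{align*}
where
\[\tilde S=\prod_\pm\frac{\tilde A(w,\tilde z_\pm)}{\tilde A(\tilde z_\pm,w)}=S\,(1+\e\eta).\]
The function $A(w,z)/A(z,w)$ is finite and nonzero at $z=0$ and at $z=\infty$. So $S$ is regular and nonzero at $\tau=0$. Since $\mu$ is regular, $\eta+\theta(z_+,w)+\theta(z_-,w)$ is regular as well. It remains to show that $\eta$ is regular.

\emph{Step 4: regularity of $\eta$.}
By Step 3 the poles of $\Psi$ and $\Psi'$ have bounded order. If $\Psi$ had a pole, its leading coefficient would be finite and would contradict \eqref{nofinite}. So $\Psi$ is regular.

Suppose that $\eta$ has a pole. Then so does $\Psi'$. Let $\chi\neq0$ be the coefficient of its highest pole. The inhomogeneous term $(E'-Y_2)\Psi$ in the equation for $\Psi'$ is regular. Hence $\chi$ is an eigenfunction over $\C(w)$ of the translation and of $Q_2+6\Delta$, with eigenvalues $-w$ and $2\Delta+w+w^{-1}$. By Step 3 it vanishes for large $d_2$, and for large $d_1$ it is supported on $d_2=1$.

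Let $d$ be the largest value of $d_2$ on the support of $\chi$. The eigenvalue equation at $(x_1,x_2,x_2+d+1)$ reads
\[\chi(x_1,x_2+1,x_2+d+1)=-\chi(x_1,x_2,x_2+d).\]
Hence $\chi(x_1,x_2,x_2+d)=c\,w^{x_1}(-1)^{x_2}$ with $c\ne0$. Taking $d_1$ large, we see that $d=1$. The equation at $(0,1,2)$ now becomes $4\Delta+w^{-1}=2\Delta+w+w^{-1}$. This is false, because $w$ is an indeterminate.
\end{prf}

\begin{thm}\label{thm-phase}
In case (A), the phase of a cocycle in $\F^{\ge2}$ is a linear combination of the functions \eqref{bilphase}.
\end{thm}
\begin{prf}
Regard $\theta(z,w)$ as a rational function of $z$ over $\C(w)$. Write it as a Laurent polynomial plus a function without poles at $z=0,\infty$. By Lemmas \ref{lem-reg} and \ref{lem-Q}, the Laurent polynomial lies in $\QQ\otimes\C(w)$. So there is a finite sum
\[\theta(z,w)=\sum_{r\ge2}c_r(w)\,q_r(z)+\theta_0(z,w)\]
in which $\theta_0$ has no pole at $z=0,\infty$.

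The $c_r$ are linear combinations, with constant coefficients, of the coefficients of the polar part of $\theta$ at $z=0$. The same is true for the polar part at $z=\infty$. The denominator $A(z,w)A(w,z)$ in \eqref{phase} equals $1-2\Delta w$ at $z=0$, and its leading term at infinity is $w(w-2\Delta)z^2$. Therefore
\[c_r\in\C[w^{\pm1},(1-2\Delta w)^{-1}]\cap\C[w^{\pm1},(w-2\Delta)^{-1}]=\C[w^{\pm1}].\]
This is the only place where we use $\Delta\ne\pm\frac12$. It follows that
\[\rho_0(z,w):=A(z,w)A(w,z)\,\theta_0(z,w)\]
is a polynomial of degree at most $2$ in $z$, with coefficients in $\C[w^{\pm1}]$.

Since $A(z_-,z_+)=0$ and $\rho$ is symmetric, we have
\[(z_--z_+)\,\rho(z_+,z_-)=\rho_0(z_+,z_-)=-\rho_0(z_-,z_+).\]
As $T\to0$ we have $z_+\to0$ and $z_-\to1/(2\Delta)$, so the first equality shows that $\rho(z_+,z_-)$ is bounded. As $T\to\infty$ we have $z_+\to2\Delta$ and $z_-\sim T/(2\Delta)$, so the second equality shows that $\rho(z_+,z_-)=O(T)$. By Lemma \ref{lem-phase} this function lies in $\tau^2\Lambda$. It is thus a polynomial in $T$ of degree at most one with a double zero, and so it vanishes.

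Hence $\rho$ is divisible by the irreducible polynomial $A(z_2,z_1)$, and by symmetry also by $A(z_1,z_2)$. So $\theta$ is a Laurent polynomial. By the first paragraph it lies in $\QQ\otimes\C[w^{\pm1}]$. Being antisymmetric, it lies in $\bigwedge^2\QQ$.
\end{prf}

\begin{lem}\label{lem-ybe}
In case (B) with $N\ge3$, suppose that an admissible cocycle in $\F^{\ge2}$ vanishes in the symmetric channel. Then its phase $\theta$ in the antisymmetric channel is zero.
\end{lem}
\begin{prf}
Put $u_i=(1-z_i)^{-1}$ and $v_{ij}=u_i-u_j$. The scattering operator $-\tilde A(z_j,z_i)/\tilde A(z_i,z_j)$ equals $-(1+v_{ij})/(1-v_{ij})$ on $S^2W$ and $-(1-\e\theta(z_i,z_j))$ on $\bigwedge^2W$. It is therefore an invertible scalar multiple of $1+\tilde v_{ij}P$, where
\[\tilde v_{ij}=v_{ij}+\e\,\nu(z_i,z_j),\qquad \nu(z_i,z_j)=\tfrac12(1-v_{ij}^2)\,\theta(z_i,z_j).\]

Where both gaps are large, the function $\tilde\Psi$ of Lemma \ref{lem-three} is a sum of six plane waves. By \eqref{right} and \eqref{left}, their coefficients are related by the scattering operators. Since $c$ is arbitrary, we obtain the Yang--Baxter equation
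\[(1+\tilde v_{23}P_1)(1+\tilde v_{13}P_2)(1+\tilde v_{12}P_1)=(1+\tilde v_{12}P_2)(1+\tilde v_{13}P_1)(1+\tilde v_{23}P_2),\]
where $P_1,P_2$ are the adjacent transpositions of $W^{\otimes3}$. The difference of the two sides is $(\tilde v_{12}+\tilde v_{23}-\tilde v_{13})(P_1-P_2)$, and $P_1\ne P_2$. Hence $\nu(z_1,z_2)=f(u_1)-f(u_2)$ for a rational function $f$.

In this channel $A=\tau$. So by \eqref{phase}, $\theta$ has no pole along the curve $u_1=u_2+1$, and $\nu$ vanishes on that curve. Thus $f(u+1)=f(u)$, so $f$ is constant and $\theta=0$.
\end{prf}

\subsection{Proof of Theorem \ref{thm-1} and Theorem \ref{thm-2}}

We prove Theorem \ref{thm-1} in three steps.

\emph{Case (A).} By Lemma \ref{lem-one} we may assume that the cocycle lies in $\F^{\ge2}$. By Theorem \ref{thm-phase} and \eqref{bilphase}, we can subtract bilocal cocycles so that its phase vanishes. By Lemma \ref{lem-zero} the remainder is a coboundary.

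For uniqueness, note that coboundaries and bilocal cocycles have zero symbols, so Lemma \ref{lem-one} determines $\alpha_k,\gamma_{rs},\delta$. Coboundaries have zero phase and the functions \eqref{bilphase} are linearly independent, so the $\beta_{kl}$ are determined as well.

\emph{Case (B) with $N=2$.} This is the XXZ chain with $\Delta=1$, so an invariant cocycle has the decomposition of case (A). We may take the densities $\sq_k$, $k\ge2$, to be invariant. Their currents $\sj_{rk}$ are then invariant too.

Let $\Av$ denote averaging over $SU(2)$. Modulo constants it is a projection of $\F$ that commutes with $D_2,D_3$, and we apply it to the decomposition. The terms that involve only $Q_k$ with $k\ge2$ are unchanged, and $X$ is replaced by $\Av X$.

We have $\Av n_j=\frac12$, so $\Av\sj_{r1}$ is a constant $c_r$. By \eqref{currents}, the terms $Q_1$ and $[Q_r,B[Q_1]]$ disappear, and
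\[\Av\,[Q_r,[Q_1|Q_l]]=c_rQ_l+\tfrac12[Q_r,B[Q_l]].\]
For $l=2$ the last commutator gives the cocycle $(Q_3,Q_4)$, up to an invariant coboundary.

Finally, $\Av(\p Q_2/\p\Delta)$ is an invariant nearest-neighbor charge, so it is a multiple of $Q_2$. By \eqref{cocycle}, $\Av(\p Q_3/\p\Delta)$ then commutes with $Q_2$. By Lemma \ref{lem-Q} and invariance, it is a combination of the $Q_s$ with $s\ge2$. This gives the required form, and uniqueness follows from case (A).

\emph{Case (B) with $N\ge3$.} By Schur--Weyl duality, invariant local operators are linear combinations of permutations. They preserve the subchain with one-site space $\C^2\subset\C^N$, where $|0\rangle\in\C^2$. Restriction to this subchain is surjective on invariant charges. It respects the $Q_r$ and the cocycles \eqref{currents}.

By the case $N=2$, we can subtract a cocycle of the required form so that the remainder restricts to zero, and the coefficients are unique. The remainder has zero symbols and vanishes in the symmetric channel. By Lemmas \ref{lem-ybe} and \ref{lem-zero} it is a coboundary. Averaging its primitive over $SU(N)$ makes the primitive admissible. This proves Theorem \ref{thm-1}.

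\medskip
To prove Theorem \ref{thm-2}, suppose that a pair $H'_r$ of the form \eqref{general} agrees with $H_r$ modulo $\xi^m$. For $m=1$ we can take $H_r'=Q_r$. By Lemma \ref{lem-flow} we have $[H_2',H_3']=0$. Hence the coefficients $Y_r$ of $\xi^m$ in $H_r-H'_r$ form an infinitesimal deformation.

Let $X,\alpha_k,\beta_{kl},\gamma_{rs},\delta$ be given by Theorem \ref{thm-1}. Add $m\xi^{m-1}X$, $m\xi^{m-1}\alpha_k$ and $m\xi^{m-1}\beta_{kl}$ to the corresponding series in $\XX(\xi)$. Add $\xi^m\gamma_{rs}$ to $\gamma_{rs}(\xi)$, and add $\xi^m\delta$ to $\Delta(\xi)$. This changes $H'_r$ by $\xi^mY_r+O(\xi^{m+1})$, so the new pair agrees with $H_r$ modulo $\xi^{m+1}$. Each coefficient of these series is changed at most once, so the process converges $\xi$-adically. This proves Theorem \ref{thm-2}.

\section{Some examples}\label{sec-5}

The proof gives a practical test of whether a perturbation $Y_2$ of the XXZ chain preserves integrability to first order, that is, whether it has a partner $Y_3$.

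\begin{emp}\rm
The boost $B[Q_1]$ gives the Dzyaloshinskii--Moriya interaction
\[[Q_2,B[Q_1]]=\sum_j\big(\sigma^+_j\sigma^-_{j+1}-\sigma^+_{j+1}\sigma^-_j\big).\]
In case (B) the first nontrivial boost is $B[Q_3]$. Modulo the $Q_s$ and coboundaries, it gives the next-nearest-neighbor exchange \cite{BBL1}.
\end{emp}

In the next two examples $Y_2$ has zero symbol. If a partner $Y_3$ exists, then by \eqref{onebody} the function $\Sigma y_3$ has at most a simple pole. So Lemma \ref{lem-one} produces a cocycle in $\F^{\ge2}$ whose first component is $Y_2-2\delta\sum_jn_jn_{j+1}$.

\begin{emp}\rm
Let $Y_2=\sum_j\sum_{d\ge1}v_d\,n_jn_{j+d}$, with finitely many nonzero $v_d$. Its two-magnon matrix is diagonal with entries $v_d$. By \eqref{cong}, a partner exists only if $v_d=0$ for all $d\ge2$.
\end{emp}

\begin{emp}\rm
Consider the pair hopping term
\[Y_2=\sum_j\big(\sigma^+_jn_{j+1}\sigma^-_{j+2}+\sigma^+_{j+2}n_{j+1}\sigma^-_j+2n_jn_{j+1}\big).\]
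Its two-magnon matrix is $T^{-1}\tau^2\Pi$. Condition \eqref{cong} forces $\delta=0$ and is then satisfied. However, $\rho=T^{-1}\tau^3$, so the phase \eqref{phase} is not a Laurent polynomial. By Theorem \ref{thm-phase} no partner exists.
\end{emp}

In both examples the obstruction involves only $Y_2$ modulo $\F^{\ge3}$. It cannot be removed by adding interactions of three or more magnons.

\section{Conclusion}\label{sec-6}

We have shown that boosts, bilocal operators, local similarity transformations, linear combinations of charges and changes of $\Delta$ exhaust the symmetric perturbative integrable deformations of the $gl(N)$ chain and of the XXZ chain with $\Delta\ne0,\pm\frac12$.

The statements concern formal series on the infinite chain. They say nothing about convergence or about wrapping corrections on finite chains. We have not treated perturbations that break the symmetry, such as the passage from XXZ to XYZ. The free fermion point $\Delta=0$ lies outside our argument. At $\Delta=\pm\frac12$ every step remains valid except Theorem \ref{thm-phase}, and we do not know whether additional deformations exist there.

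\end{document}
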